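\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Generators and Picard groups of Pr\"ufer domains]{Generators of ideals, projective modules and Picard groups of Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary 13F05, 13C10, 13C20; Secondary 13A15, 19A13, 06F20.}

\begin{abstract}
For a Pr\"ufer domain $R$, let $g(R)$ be the supremum of the minimal numbers of generators of its finitely generated ideals. We prove that $g(R)\leq n$ if and only if every finitely generated projective $R$-module of rank at least $n$ has a free summand. In particular, the two-generator property is equivalent to the Steinitz property $I\oplus J\cong R\oplus IJ$. We classify the finitely generated projective modules over an arbitrary Pr\"ufer domain in terms of the lattice-ordered group $\Inv(R)$ and its subgroup of principal fractional ideals. We then determine all pairs $(A,n)$ for which there is a Pr\"ufer domain $R$ with $\Pic(R)\cong A$ and $g(R)=n$. For example, a Pr\"ufer domain with finitely generated Picard group has $g(R)\leq 2$ whatever its Krull dimension, while for an infinite direct sum of copies of $\Q/\Z$ the possible values of $g(R)$ are exactly $2$ and $\infty$. When $A$ is countable, every possible pair is realized by a completely integrally closed Pr\"ufer domain.

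\medskip
\noindent Key words: Pr\"ufer domain, invertible ideal, $n$-generator property, Steinitz property, Picard group, projective module.
\end{abstract}

\maketitle

\section{Introduction}

Rings in this article are commutative with identity, and projective modules are assumed to be finitely generated. An integral domain $R$ is a {\it Pr\"ufer domain} if its nonzero finitely generated ideals are invertible. The Noetherian Pr\"ufer domains are the Dedekind domains, and for them there are three classical theorems. Every ideal is generated by two elements. The {\it Steinitz property} $I\oplus J\cong R\oplus IJ$ holds for all invertible ideals $I,J$, so that projective modules are classified by rank and determinant. And, by Claborn \cite{Cla}, every abelian group occurs as the Picard group. Our purpose is to determine how generators of ideals, projective modules and the Picard group are related over an arbitrary Pr\"ufer domain.

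Heubo-Kwegna, Olberding and Reinhart \cite{HOR} measure the distance from a completely integrally closed Pr\"ufer domain to a Dedekind domain by the lattice-ordered group $\Inv(R)$ of invertible fractional ideals, its completion, and the space $\Max(R)$; see \cite{Spi} for later work in this direction. These invariants alone do not decide the questions above, since they are shared by the Nagata function ring of $R$, which is a B\'ezout domain. We take into account one more piece of group-theoretic data, the subgroup $\Prin(R)$ of principal fractional ideals.

Let $g(R)$ be the supremum of the minimal numbers of generators of the finitely generated ideals of $R$. It was long an open problem whether $g(R)\leq 2$ for every Pr\"ufer domain; see \cite{GH}. Heitmann \cite{Hei} proved that $g(R)\leq d+1$ if $R$ has Krull dimension $d$, and he extended to such domains Serre's splitting theorem, the Forster--Swan theorem for projective modules and Bass' stable range theorem. Sch\"ulting \cite{Sch} found a real holomorphy ring with $g(R)=3$, and Swan \cite{Swa} showed that Heitmann's bounds are best possible in every dimension. Further examples are discussed in \cite{OR}. As for modules, Kaplansky \cite{Kap} proved that a projective module over a Pr\"ufer domain is a direct sum of invertible ideals, which leaves the problem of deciding when two such sums are isomorphic. The Steinitz property settles this problem when it holds. It implies that $g(R)\leq 2$, and it follows from the $1\frac12$-generator property of Heitmann and Levy \cite{HL}. To our knowledge it was not known whether it follows from $g(R)\leq 2$.

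We show in Theorem~\ref{split} that it does, and more generally that $g(R)\leq n$ if and only if every projective module of rank at least $n$ has a free summand. Thus the theorems of Serre and Forster--Swan hold for projective modules over every Pr\"ufer domain with $g(R)-1$ in place of the dimension, and in this form they are sharp for each individual ring. Whether or not $g(R)$ is finite, Theorem~\ref{K0} solves the isomorphism problem for projective modules in terms of $\Inv(R)$ and $\Prin(R)$.

Our main result, Theorem~\ref{main}, is the counterpart of Claborn's theorem. For an abelian group $A$, there is a Pr\"ufer domain $R$ with $\Pic(R)\cong A$ and $g(R)=n$ in exactly the following cases.
\begin{itemize}
\item[(1)] $n=1$ and $A=0$.
\item[(2)] $n=2$ and $A\neq 0$.
\item[(3)] $3\leq n<\infty$, and $A$ has infinite torsion-free rank or $A/pA$ is infinite for some prime $p$.
\item[(4)] $n=\infty$, and $A$ has infinite torsion-free rank or has infinitely many elements of order $p$ for some prime $p$.
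\end{itemize}
In particular, Steinitz's classification is valid over every Pr\"ufer domain with finitely generated Picard group. These phenomena are special to Pr\"ufer domains; see Remark~\ref{noeth}.

The paper is organized as follows. Section 2 fixes notation. In Section 3 we study sequences of ideal classes that can be represented by ideals with sum $R$. We classify projective modules, and we prove that the classes completing a given sequence to such a sequence form a subgroup of $\Pic(R)$ (Proposition~\ref{subgroup}). This fact serves as a substitute for an intersection theory. In Section 4 we use it to prove the splitting theorem, and in Section 5 to obtain the restrictions that $\Pic(R)$ places on $g(R)$. These three sections are elementary.

In Section 6 we construct completely integrally closed Pr\"ufer domains as unions of coordinate rings of smooth varieties, using resolution of singularities and some algebraic topology. In Section 7 a pullback construction extends these examples to groups of arbitrary cardinality and completes the proof of the main result.

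\section{Preliminaries and Notation}

In Sections 2--5, $R$ is a Pr\"ufer domain with quotient field $F$.

\smallskip

{\bf (2.1)} {\it Ideal classes.} The group $\Inv(R)$ is lattice-ordered by reverse inclusion, with $I\wedge J=I+J$. We write $\Pic(R)=\Inv(R)/\Prin(R)$ additively, and $[I]$ is the class of $I$. An {\it ideal in the class $a$} is an invertible ideal $I\subseteq R$ with $[I]=a$. We denote by $L_a$ a rank one projective module of class $a$, so that the ideals in the class $a$ are the images of the nonzero homomorphisms $L_a\to R$. The minimal number of generators of a module $M$ is $\mu(M)$, and $g(R)=\sup\{\mu(L_a):a\in\Pic(R)\}$. Thus $g(R)=1$ if and only if $\Pic(R)=0$.

\smallskip

{\bf (2.2)} {\it Projective modules.} Finitely generated torsion-free $R$-modules are projective. Hence if $P$ is projective and $V$ is a subspace of $P\otimes_RF$, then $P\cap V$ is a direct summand of $P$. It follows that $P$ is a direct sum of modules of rank one \cite{Kap}. For an $R$-algebra $S$ we write $P_S=P\otimes_RS$. A module over a ring $S$ {\it has a free summand} if it has a direct summand isomorphic to $S$, that is, if it maps onto $S$. If $L_1,\ldots,L_n$ are rank one projective $S$-modules whose direct sum maps onto $S$, then the Koszul complex of this map is exact, so $\prod_i(1-[L_i])=0$ in the Grothendieck ring $K_0(S)$.

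\smallskip

{\bf (2.3)} {\it Abelian groups.} For an abelian group $A$ and a prime $p$, let $r_0(A)=\dim_\Q(A\otimes\Q)$ and $A[p]=\{a\in A:pa=0\}$. Every finitely generated subgroup $B$ of $A$ satisfies $\dim B/pB\leq r_0(A)+\dim A[p]$, with dimensions taken over $\Z/p\Z$.

\section{Projective modules and comaximal sequences}

Over a Dedekind domain any two ideal classes contain comaximal ideals, and this is the source of the Steinitz property. In general we keep track of the sequences of classes for which the analogous statement is true.

\begin{defi}
A finite sequence $\sigma=(a_1,\ldots,a_n)$ in $\Pic(R)$ is {\it comaximal} if there are ideals $I_i$ in the classes $a_i$ with $I_1+\cdots+I_n=R$. We set
$$P_\sigma=L_{a_1}\oplus\cdots\oplus L_{a_n},\qquad \sigma^\perp=\{b\in\Pic(R):(\sigma,b)\mbox{ is comaximal}\}.$$
Here $(\sigma,\tau)$ denotes concatenation. We write $a\perp b$ if $(a,b)$ is comaximal, and $a^{(k)}$ for the sequence consisting of $k$ copies of $a$.
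\end{defi}

The order of the entries is immaterial, the empty sequence is not comaximal, and a sequence with a comaximal subsequence is comaximal. Comaximality depends only on the lattice-ordered group $\Inv(R)$ and its subgroup $\Prin(R)$.

\begin{lem}\label{criterion}
Let $\sigma=(a_1,\ldots,a_n)$ and $\tau$ be finite sequences in $\Pic(R)$.
\begin{itemize}
\item[(1)] $(\sigma,\tau)$ is comaximal if and only if there are ideals $I_i$ in the classes $a_i$ such that $P_\tau$ maps onto $R/(I_1+\cdots+I_n)$. In particular, $\tau$ is comaximal if and only if $P_\tau$ has a free summand.
\item[(2)] $\mu(L_a)\leq k$ if and only if $a^{(k)}$ is comaximal.
\item[(3)] If $n\geq1$ and $(\sigma,\tau)$ is comaximal, then there is $e\in\Pic(R)$ such that $(a_1-e,\ldots,a_n-e)$ and $(e,\tau)$ are both comaximal.
\end{itemize}
\end{lem}

\begin{proof}
(1) Necessity is clear. Conversely, lift the surjection to a map $P_\tau\to R$. The images of the rank one summands of $P_\tau$, together with the $I_i$, generate $R$. Each nonzero image is an ideal in the corresponding class, and a zero image can be replaced by any ideal in that class.

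(2) The module $R^k$ maps onto $L_a$ if and only if $L_{-a}^{\oplus k}$ has a free summand, if and only if its dual $L_a^{\oplus k}$ has one.

(3) With the $I_i$ as in (1), let $E=\sum_iI_i$ and $e=[E]$. Then $\sum_iI_iE^{-1}=R$ and $P_\tau$ maps onto $R/E$.
\end{proof}

For $I=0$ the next lemma is a classical cancellation argument; compare Hs\"u \cite{Hsu}. What matters for us is that the argument remains valid modulo an ideal, as long as one of the two modules comes from $R$.

\begin{lem}\label{cancel}
Let $I$ be an ideal of $R$, let $S=R/I$, and let $P$ be a projective $R$-module. If $N$ is an $S$-module with $N\oplus S^k\cong P_S\oplus S^k$ for some $k$, then $N\cong P_S$. In particular, projective $R$-modules with the same class in $K_0(R)$ are isomorphic.
\end{lem}

\begin{proof}
We may assume that $I\neq R$ and, by induction, that $k=1$. Then $N$ is isomorphic to the kernel of a surjection $P_S\oplus S\to S$. Lift this surjection to a map
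$$P\oplus R\to R:(x,r)\mapsto\phi(x)+cr,$$
where $\phi:P\to R$ and $c\in R$. Let $K$ be the kernel of the lifted map, let $C=\phi(P)$, and let $J=C+cR$ be its image. Since $J+I=R$, the ideal $J$ is invertible and the inclusion $J\subseteq R$ induces an isomorphism $J_S\cong S$. The sequence $0\to K\to P\oplus R\to J\to0$ splits, so $K_S\cong N$.

The projection $K\to R:(x,r)\mapsto r$ has kernel $\ker\phi$ and image $\{r\in R:rJ\subseteq C\}=CJ^{-1}$. Since $C$ and $CJ^{-1}$ are projective,
$$K\cong\ker\phi\oplus(C\otimes_RJ^{-1})\quad\mbox{and}\quad P\cong\ker\phi\oplus C.$$
As $(J^{-1})_S\cong S$, we conclude that $K_S\cong P_S$.
\end{proof}

We can now classify the projective modules. We write $t^a$ for the element of the group ring $\Z[\Pic(R)]$ that corresponds to the class $a$.

\begin{thm}\label{K0}
Let $R$ be a Pr\"ufer domain, and let $\mathfrak a$ be the ideal of $\Z[\Pic(R)]$ generated by the elements $(1-t^a)(1-t^b)$ with $a\perp b$. Then $t^a\mapsto[L_a]$ induces a ring isomorphism $\Z[\Pic(R)]/\mathfrak a\cong K_0(R)$. For invertible ideals $I_i$ and $J_i$,
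$$I_1\oplus\cdots\oplus I_n\cong J_1\oplus\cdots\oplus J_n\quad\Longleftrightarrow\quad\sum_{i=1}^n\left(t^{[I_i]}-t^{[J_i]}\right)\in\mathfrak a.$$
\end{thm}

\begin{proof}
By (2.2), the map $\Z[\Pic(R)]/\mathfrak a\to K_0(R)$ is well defined and surjective. We construct its inverse. Let $P$ be projective of rank $n$, and let $0=V_0\subset\cdots\subset V_n$ be a complete flag in $P\otimes_RF$. Put $P_i=P\cap V_i$, let $a_i$ be the class of the rank one projective module $P_i/P_{i-1}$, and let $\theta(P)$ be the residue of $\sum_it^{a_i}$ modulo $\mathfrak a$.

We claim that $\theta(P)$ is independent of the flag. Any two complete flags are joined by a chain of flags in which consecutive members differ in only one subspace, so it suffices to vary a single $V_i$. This replaces the pair $(x,y)=(a_i,a_{i+1})$ by a pair $(x',y')$ with
$$L_x\oplus L_y\cong P_{i+1}/P_{i-1}\cong L_{x'}\oplus L_{y'}.$$
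Let $a=x-x'$ and $b=y-x'$. Tensoring with $L_{-x'}$ shows that $a\perp b$, and taking determinants gives $y'=x'+a+b$. Therefore
$$t^{x'}+t^{y'}-t^x-t^y=t^{x'}(1-t^a)(1-t^b)\in\mathfrak a,$$
which proves the claim. A flag adapted to a direct sum decomposition now gives $\theta(\bigoplus_iL_{a_i})=\sum_it^{a_i}$. Thus $\theta$ is additive and induces the inverse map. The last assertion follows from Lemma~\ref{cancel}.
\end{proof}

The following proposition is the basis for the next two sections.

\begin{prop}\label{subgroup}
For every finite sequence $\sigma$, the set $\sigma^\perp$ is a subgroup of $\Pic(R)$.
\end{prop}

\begin{proof}
Let $Q=P_\sigma$. Clearly $0\in\sigma^\perp$. Let $a,b\in\sigma^\perp$. By Lemma~\ref{criterion}(1), there is a projective module $Q_1$ with
$$Q\oplus L_a\cong R\oplus Q_1,$$
and there is an ideal $J$ in the class $b$ such that, for $S=R/J$, we have $Q_S\cong S\oplus N$ for some $S$-module $N$.

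The dual $(Q^*)_S$ also has a free summand. By Lemma~\ref{criterion}(1), so does $Q^*\oplus L_b$, and hence so does its dual $Q\oplus L_{-b}$. Thus $-b\in\sigma^\perp$.

Next, $(Q_1)_S\oplus S\cong N\oplus(L_a)_S\oplus S$, so $(Q_1)_S\cong N\oplus(L_a)_S$ by Lemma~\ref{cancel}. It follows that $Q_1\otimes L_{-a}$ maps onto $R/J$, and hence that $(Q_1\otimes L_{-a})\oplus L_b$ has a free summand. Tensoring with $L_a$, we obtain $Q_1\oplus L_{a+b}\cong L_a\oplus Q_2$ for some $Q_2$. Consequently,
$$Q\oplus L_a\oplus L_{a+b}\cong R\oplus Q_1\oplus L_{a+b}\cong R\oplus L_a\oplus Q_2.$$
By Lemma~\ref{cancel} we can cancel $L_a$, and this shows that $a+b\in\sigma^\perp$.
\end{proof}

We use the proposition, often without comment, in the following form. {\it Whether a sequence is comaximal does not change if one entry is replaced by its negative, or is altered by an element of $\rho^\perp$, where $\rho$ consists of some of the other entries.}

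\section{The $n$-generator property}

By Lemma~\ref{criterion}(2), $g(R)\leq n$ means that all constant sequences of length $n$ are comaximal. Proposition~\ref{subgroup} suggests viewing comaximality as the vanishing of a symmetric multilinear form. Such a form can vanish on the diagonal without being zero, since polarization introduces a factor of $n!$. Lemma~\ref{criterion}(3) allows us to avoid this factor.

\begin{lem}\label{polar}
Let $\sigma$ be a finite sequence, let $r\geq1$, and suppose that $(\sigma,x^{(r)})$ is comaximal for all $x\in\Pic(R)$. Then $(\sigma,x^{(k)},c^{(j)})$ is comaximal for all $x,c\in\Pic(R)$ and all $k,j\geq0$ with $k+j\geq r$.
\end{lem}

\begin{proof}
Fix $c$. Call a pair $(k,j)$ with $k+j\geq r$ {\it bad} if $(\sigma,x^{(k)},c^{(j)})$ fails to be comaximal for some $x$. By hypothesis a bad pair has $k,j<r$, and hence $k,j\geq1$. Suppose that a bad pair exists. Choose one with $k$ as large as possible and, for this $k$, with $j$ as large as possible. Let $\tau=(\sigma,c^{(j-1)})$, and choose $x$ such that $(\tau,x^{(k)},c)$ is not comaximal. Neither $(k+1,j-1)$ nor $(k,j+1)$ is bad, so
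\begin{itemize}
\item[(a)] $(\tau,y^{(k+1)})$ is comaximal for every $y\in\Pic(R)$, and
\item[(b)] $(\tau,x^{(k)},c,c)$ is comaximal.
\end{itemize}
Thus $x$ and $c$ belong to $(\tau,x^{(k)},c)^\perp$, and hence so does $c-x$. We apply Lemma~\ref{criterion}(3) to the sequences $(x^{(k)},c)$ and $(\tau,c-x)$. It yields a class $e$ such that, with $y=x-e$,
$$(y^{(k)},c-e)\quad\mbox{and}\quad(e,\tau,c-x)$$
are comaximal. The first of these gives $c-e\in(\tau,y^{(k)})^\perp$, and (a) gives $y\in(\tau,y^{(k)})^\perp$. Since $(c-e)-y=c-x$, the sequence $(\tau,c-x,y^{(k)})$ is comaximal. Now $e\in(\tau,c-x)^\perp$, so we may replace each $y$ by $y+e=x$. This shows that $c-x\in(\tau,x^{(k)})^\perp$. By (a), $x$ lies in the same subgroup. Hence so does $c$, contrary to the choice of $x$.
\end{proof}

\begin{thm}\label{split}
The following are equivalent for a Pr\"ufer domain $R$ and an integer $n\geq1$.
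\begin{itemize}
\item[(1)] Every finitely generated ideal of $R$ is generated by $n$ elements.
\item[(2)] For all $a_1,\ldots,a_n\in\Pic(R)$, there are ideals $I_i$ in the classes $a_i$ such that $I_1+\cdots+I_n=R$.
\item[(3)] Every projective $R$-module of rank at least $n$ has a free summand.
\item[(4)] For every $r\geq1$, every projective $R$-module of rank $r$ is generated by $r+n-1$ elements.
\end{itemize}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) We show by induction on $i\leq n$ that $(a_1,\ldots,a_i,x^{(n-i)})$ is comaximal for every $x$. The case $i=0$ is Lemma~\ref{criterion}(2). The step from $i$ to $i+1$ is Lemma~\ref{polar} with $\sigma=(a_1,\ldots,a_i)$, $r=n-i$, $c=a_{i+1}$ and $(k,j)=(r-1,1)$.

(2) $\Rightarrow$ (3) This follows from (2.2) and Lemma~\ref{criterion}(1).

(3) $\Rightarrow$ (4) Let $P$ have rank $r$, and write $P\oplus Q\cong R^N$ with $N\geq r+n-1$. By (3), $Q$ is the direct sum of a free module and a module $Q_0$ of rank $n-1$. Lemma~\ref{cancel} gives $P\oplus Q_0\cong R^{r+n-1}$.

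(4) $\Rightarrow$ (1) Take $r=1$.
\end{proof}

\begin{cor}\label{steinitz}
The following are equivalent for a Pr\"ufer domain $R$.
\begin{itemize}
\item[(1)] Every finitely generated ideal of $R$ is generated by two elements.
\item[(2)] Projective $R$-modules are determined up to isomorphism by rank and determinant.
\item[(3)] $I\oplus J\cong R\oplus IJ$ for all $I,J\in\Inv(R)$.
\end{itemize}
\end{cor}

\begin{proof}
If (1) holds, then Theorem~\ref{split} shows that a projective module $P$ of rank $r\geq 1$ is isomorphic to $R^{r-1}\oplus\det P$. This gives (2), and (2) clearly implies (3). If (3) holds, then $I\oplus I^{-1}\cong R^2$, which gives (1).
\end{proof}

The stable range theorem also holds with $g(R)-1$ in place of the dimension.

\begin{cor}
If $R$ is a Pr\"ufer domain with $g(R)\leq n$, then $R$ has stable rank at most $n+1$.
\end{cor}

\begin{proof}
Let $\alpha:R^{n+1}\to R$ and $b\in R$ satisfy $\alpha(R^{n+1})+bR=R$. We must find $\lambda:R^{n+1}\to R$ such that $\alpha+b\lambda$ is surjective. The kernel of $\alpha$ is a direct summand of rank at least $n$. By Theorem~\ref{split}, there are $v\in\ker\alpha$ and $\lambda:R^{n+1}\to R$ with $\lambda(v)=1$. Then $R^{n+1}=Rv\oplus\ker\lambda$, so the image of $\alpha+b\lambda$ contains both $b$ and $\alpha(\ker\lambda)=\alpha(R^{n+1})$.
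\end{proof}

\section{Pr\"ufer domains with small Picard group}

In this section we show that a single ideal requiring three or more generators forces the Picard group to be large. The next lemma is modeled on a sequence of blow-ups of infinitely near points of projective $m$-space. The classes $e_i$ play the role of the total transforms of the exceptional divisors.

\begin{lem}\label{family}
Let $m\geq2$, and suppose that $\mu(L_a)=m+1$ for some $a\in\Pic(R)$. Then there are a prime $p$ and classes $e_1,e_2,\ldots\in\Pic(R)$ such that
\begin{itemize}
\item[(1)] $e_i\perp e_j$ whenever $i\neq j$, and
\item[(2)] for all $i$ and all $k\in\Z$, if $(ke_i,e_i^{(m-1)})$ is comaximal, then $p$ divides $k$.
\end{itemize}
\end{lem}

\begin{proof}
For an invertible ideal $E\subseteq R$, let $H(E)$ be the kernel of $\Pic(R)\to\Pic(R/E)$. Then $H(E)\subseteq[E]^\perp$ by Lemma~\ref{criterion}(1), and $H(E)\subseteq H(E')$ if $E\subseteq E'$. Also, $H(E)$ contains the class of every invertible ideal comaximal with $E$.

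Call an $m$-tuple $\mathbf I=(I_1,\ldots,I_m)$ of invertible ideals of $R$ {\it good} if every $[I_j]$ lies in $H(E)$, where $E=\sum_jI_j$. For such a tuple, define
$$\mathbf I'=(E,I_2E^{-1},\ldots,I_mE^{-1})$$
and
$$O(\mathbf I)=\{k\in\Z:(k[I_1],[I_2],\ldots,[I_m])\mbox{ is comaximal}\}.$$
By Proposition~\ref{subgroup}, $O(\mathbf I)$ is a subgroup of $\Z$.

\smallskip

{\textsc{Claim 1:}} If $\mathbf I$ is good, then so is $\mathbf I'$.

\smallskip

Let $E'$ be the sum of the ideals in $\mathbf I'$. Since $E\subseteq E'$, each $[I_j]$ lies in $H(E')$. Since $I_1E^{-1}+E'=R$, so does $[I_1]-[E]$. Hence $H(E')$ contains $[E]$ and each $[I_j]-[E]$, which proves Claim 1.

\smallskip

{\textsc{Claim 2:}} If $\mathbf I$ is good and $e=[E]$, then
$$O(\mathbf I)=O(\mathbf I')=\{k\in\Z:(ke,e^{(m-1)})\mbox{ is comaximal}\}.$$

Let $c_j=[I_j]$, so that $c_j\perp e$ for all $j$. Consider the sequences
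\begin{align*}
\sigma_1&=(kc_1,c_2,\ldots,c_m), & \sigma_2&=(kc_1,c_2-e,\ldots,c_m-e),\\
\sigma_3&=(ke,c_2-e,\ldots,c_m-e), & \sigma_4&=(ke,e,\ldots,e).
\end{align*}
Each is comaximal if and only if the next one is. For $\sigma_1$ and $\sigma_2$ this is because $e\in(kc_1)^\perp$. For $\sigma_2$ and $\sigma_3$ it is because $\sum_jI_jE^{-1}=R$, so that $c_1-e\in(c_2-e,\ldots,c_m-e)^\perp$. For $\sigma_3$ and $\sigma_4$ it is because $c_j\in(ke)^\perp$. This proves Claim 2.

\smallskip

By Lemma~\ref{criterion}(2), there are ideals $I_0,\ldots,I_m$ in the class $a$ with sum $R$. The tuple $\mathbf I_1=(I_1,\ldots,I_m)$ is good, since its sum is comaximal with $I_0$. As $a^{(m)}$ is not comaximal, $1\notin O(\mathbf I_1)$, so $O(\mathbf I_1)\subseteq p\Z$ for some prime $p$. Define $\mathbf I_{i+1}=\mathbf I_i'$, let $E_i$ be the sum of the ideals in $\mathbf I_i$, and let $e_i=[E_i]$. Claim 2 gives (2). For $i<j$ we have $e_i\in H(E_{i+1})\subseteq H(E_j)\subseteq e_j^\perp$, which gives (1).
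\end{proof}

\begin{thm}\label{small}
Let $R$ be a Pr\"ufer domain with Picard group $A$. If $r_0(A)$ is finite and $A[p]$ is finite for every prime $p$, then $g(R)\leq2$.
\end{thm}

\begin{proof}
Suppose that $g(R)\geq3$, and let $m$, $p$ and the $e_i$ be as in Lemma~\ref{family}. If $\sum_ik_ie_i=0$, then $k_je_j=-\sum_{i\neq j}k_ie_i\in e_j^\perp$ for each $j$. Since $m\geq2$, the sequence $(k_je_j,e_j^{(m-1)})$ is comaximal, and so $p$ divides $k_j$. Thus, for every $s$, the subgroup generated by $e_1,\ldots,e_s$ maps onto $(\Z/p\Z)^s$. This contradicts (2.3).
\end{proof}

When $g(R)$ is finite, Theorem~\ref{split} leads to a stronger restriction. We first show that an integer factor can then be moved from one entry of a sequence to another, in the one case that we need.

\begin{lem}\label{move}
Suppose that $g(R)\leq m+1$, where $m\geq2$. Let $\sigma$ be a sequence of length $m-2$, let $a,b\in\Pic(R)$, and let $q$ be a positive integer with $qb=0$. Then $(\sigma,qa,b)$ is comaximal.
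\end{lem}

\begin{proof}
By Theorem~\ref{split}, $(\sigma,a,b,a-b)$ is comaximal. By Lemma~\ref{criterion}(1), we can choose ideals in the classes listed in $\sigma$, with sum $E$, such that $L_a\oplus L_b\oplus L_{a-b}$ maps onto $S=R/E$. (If $m=2$, then $E=0$.) Let $\alpha,\beta\in K_0(S)$ be the classes of $(L_a)_S$ and $(L_b)_S$. By (2.2),
$$(1-\alpha)(1-\beta)(\alpha-\beta)=0.$$
The polynomial $(1-X^q)(1-Y)-(1-X)(1-Y^q)$ vanishes when $X=1$, when $Y=1$ and when $X=Y$, so it is divisible in $\Z[X,Y]$ by $(1-X)(1-Y)(X-Y)$. Therefore
$$(1-\alpha^q)(1-\beta)=(1-\alpha)(1-\beta^q)=0.$$
This says that $(L_{qa}\oplus L_b)_S$ and $(R\oplus L_{qa+b})_S$ are stably isomorphic. By Lemma~\ref{cancel} they are isomorphic. Hence $L_{qa}\oplus L_b$ maps onto $R/E$, and Lemma~\ref{criterion}(1) completes the proof.
\end{proof}

\begin{thm}\label{bounded}
Let $R$ be a Pr\"ufer domain with Picard group $A$. If $r_0(A)$ is finite and $A/pA$ is finite for every prime $p$, then either $g(R)\leq2$ or $g(R)=\infty$.
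\end{thm}

\begin{proof}
Suppose that $g(R)=m+1$ with $2\leq m<\infty$, and let $p$ and the $e_i$ be as in Lemma~\ref{family}. Since $A/pA$ is finite, $\varprojlim_s A/p^sA$ is a finitely generated, hence Noetherian, module over the $p$-adic integers. Thus there is $r$ such that the images of all the $e_j$ lie in the submodule generated by the images of $e_1,\ldots,e_r$. Consequently,
$$e_j\in p^sA+\Z e_1+\cdots+\Z e_r\quad\mbox{for all }j\mbox{ and }s.\eqno{(*)}$$

Since $r_0(A)$ is finite, there is a nontrivial relation among the $e_i$ with $i>r$. Dividing its coefficients by their greatest common divisor, we obtain a torsion element $b=\sum_{i>r}k_ie_i$ in which some coefficient $k_j$ is prime to $p$. After multiplying $b$ by an integer prime to $p$, we may assume that $p^sb=0$ for some $s$. By $(*)$, there is $a\in A$ with $p^sa-e_j\in\Z e_1+\cdots+\Z e_r$.

By Lemma~\ref{move}, $(e_j^{(m-2)},p^sa,b)$ is comaximal. Since $e_1,\ldots,e_r\in b^\perp$, we may replace $p^sa$ by $e_j$. Since $b-k_je_j\in e_j^\perp$, we may then replace $b$ by $k_je_j$. Thus $(e_j^{(m-1)},k_je_j)$ is comaximal, and Lemma~\ref{family}(2) implies that $p$ divides $k_j$, a contradiction.
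\end{proof}

Combining these theorems with Corollary~\ref{steinitz} and Heitmann's bound $g(R)\leq\dim R+1$ \cite{Hei}, we obtain the following.

\begin{cor}
A Pr\"ufer domain has the two-generator and Steinitz properties if its Picard group is finitely generated, or if it has finite Krull dimension and its Picard group is a divisible torsion group. \qed
\end{cor}

\begin{rem}\label{noeth}
The analogues of Theorems~\ref{split} and~\ref{small} for invertible ideals fail over regular Noetherian domains. The coordinate ring of the real $2$-sphere has trivial Picard group and a rank two projective module without a free summand. The subring of even functions in the coordinate ring of the real $n$-sphere has Picard group of order $2$ and an invertible ideal that requires $n+1$ generators. See \cite{Gil,Swa0}.
\end{rem}

\section{Completely integrally closed examples}

We turn to existence. We adjoin generic solutions to one problem at a time, in the spirit of Cohn \cite{Coh}, and, as in Swan's work \cite{Swa0,Swa}, we obtain lower bounds on numbers of generators from topology. The rings produced in this way are {\it completely integrally closed}: if $x$ is in the quotient field of $R$ and there is $0\neq r\in R$ with $rx^j\in R$ for all $j>0$, then $x\in R$.

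In this section $k$ is the algebraic closure of $\Q$ in $\C$, and a {\it variety} is a smooth irreducible quasi-projective variety over $k$. The coordinate ring of an affine variety $X$ is $\OO(X)$. We rely on two theorems. By Hironaka \cite{Hir}, for each nonzero ideal $J$ of $\OO(X)$ there is a composite $Y\to X$ of finitely many blow-ups with smooth irreducible centers such that $J\OO_Y$ is invertible. By Jouanolou \cite[Lemme 1.5]{Jou}, for each variety $Y$ there is a torsor $X'\to Y$ under a vector bundle such that $X'$ is affine. Such a torsor induces an isomorphism of Picard groups and a homotopy equivalence $X'(\C)\to Y(\C)$.

\begin{defi}
Let $X$ be an affine variety. A {\it step} is a composite $X'\to Y\to X$, where $X'\to Y$ is as in Jouanolou's theorem and $Y\to X$ is of one of the following types.
\begin{itemize}
\item[$(B)$] $Y\to X$ is a composite of blow-ups with smooth irreducible centers. Here $\Pic(Y)$ is the direct sum of $\Pic(X)$ and a free group of finite rank.
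\item[$(P_N)$] $Y=X\times\mathbb P^N$, with $N\geq1$. Here $\Pic(Y)=\Pic(X)\oplus\Z h$, where $h$ is the class of $\OO(1)$.
\item[$(G_{a,r})$] $Y$ is the complement of the zero section in the vector bundle $L_a^{\oplus r}$, with $a\in\Pic(X)$ and $r\geq1$. Here $\Pic(Y)=\Pic(X)/\Z a$ if $r=1$, and $\Pic(Y)=\Pic(X)$ if $r\geq2$. A morphism $\Spec S\to X$ lifts to $Y$ if and only if $(L_a)_S$ is generated by $r$ elements. In particular, $L_a$ is generated by $r$ elements over $\OO(X')$.
\end{itemize}
A {\it tower} is a sequence of steps $\Spec k=X_0\leftarrow X_1\leftarrow\cdots$ such that every nonzero ideal of every $\OO(X_i)$ becomes invertible in some $\OO(X_j)$. The {\it ring of the tower} is $\bigcup_i\OO(X_i)$.
\end{defi}

\begin{lem}\label{tower}
The ring $R$ of a tower is a countable completely integrally closed Pr\"ufer domain. Moreover, $\Pic(R)=\varinjlim\Pic(X_i)$, and $\Inv(R)$ is a free abelian group.
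\end{lem}

\begin{proof}
A finitely generated ideal of $R$ is extended from some $\OO(X_i)$, so $R$ is a Pr\"ufer domain. Invertibility and equality of finitely generated fractional ideals are witnessed by finitely many equations. Hence $\Inv(R)=\varinjlim\Inv(\OO(X_i))$, and similarly for the Picard group.

Let $X'\to X$ be a step. For each prime divisor $D$ of $X$ there is a prime divisor $D'$ of $X'$ whose normalized valuation extends that of $D$. Indeed, for a blow-up we take the strict transform, and for a smooth surjection we take a component of the inverse image. The groups $\Inv(\OO(X))$ and $\Inv(\OO(X'))$ are free on the prime divisors, and taking the coefficients of the $D'$ gives a left inverse of $\Inv(\OO(X))\to\Inv(\OO(X'))$. Thus $\Inv(R)$ is the union of a chain of free groups, each a direct summand of the next with free complement. It is therefore free.

Let $x$ be in the quotient field of $R$ but not in $R$. For some $i$, $x$ is a rational function on $X_i$ with a pole along a prime divisor $D$. By the preceding paragraph, the valuation of $D$ extends to a $\Z$-valued valuation $v$ of the quotient field of $R$ that is nonnegative on $R$. Since $v(x)<0$, for each $0\neq r\in R$ we have $rx^j\notin R$ for large $j$.
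\end{proof}

Each $\OO(X)$ has only countably many ideals and ideal classes. So if we assign countably many tasks to each ideal and each class at each stage, a diagonal enumeration lets us carry out every task, on the pullback of its data, at some later stage. The tasks of making the nonzero ideals invertible by steps of type $(B)$ are always included, so the result is a tower.

To control numbers of generators we use singular cohomology and complex topological $K$-theory. Fix a prime $p$, let $\Lambda$ be $\Z/p\Z$ or $\Q$, and set
$$H^*(X)=H^*(X(\C);\Lambda),\qquad K(X)=K^0(X(\C))\otimes\Z_{(p)}.$$
For $a\in\Pic(X)$, let $c(a)\in H^2(X)$ be the first Chern class of $L_a$, and let $\ell(a)\in K(X)$ be the class of $L_a$. The space $X(\C)$ has the homotopy type of a finite connected complex. Hence $K(X)$ is a finitely generated $\Z_{(p)}$-module, and its elements of rank zero, such as $\ell(a)-1$, are nilpotent. We use the following standard facts; see \cite[Chapter IV]{Kar} for the case of $K$-theory.
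\begin{itemize}
\item[(T1)] A step of type $(B)$ is injective on $H^*$ and on $K$. This follows from the projection formula $f_*f^*z=z\cdot f_*(1)$ for the proper birational map $f:Y\to X$, since $f_*(1)$ is $1$ in cohomology and has rank one, hence is a unit, in $K$-theory.
\item[(T2)] For a step of type $(P_N)$ we have $H^*(X')=H^*(X)[\xi]/(\xi^{N+1})$ and $K(X')=K(X)[\eta]/((\eta-1)^{N+1})$, where $\xi=c(h)$ and $\eta=\ell(h)$.
\item[(T3)] For a step of type $(G_{a,r})$, the kernels of $H^*(X)\to H^*(X')$ and $K(X)\to K(X')$ are the ideals generated by $c(a)^r$ and $(1-\ell(a))^r$, respectively. This is the Gysin sequence.
\item[(T4)] If $L_a$ is generated by $r$ elements, then $L_a^{\oplus r}$ has a nowhere vanishing section, so $c(a)^r=0$ and $(1-\ell(a))^r=0$.
\end{itemize}
If $L_a$ is generated by $r$ elements over the ring of a tower, then this is already so at some stage, where (T4) applies.

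\begin{prop}\label{basic}
Let $p$ be a prime, and let $2\leq n\leq\infty$. Each of the following is satisfied by the ring $R$ of some tower.
\begin{itemize}
\item[(1)] $g(R)=n$ and $p\Pic(R)=0$.
\item[(2)] $g(R)=n$ and $\Pic(R)$ is divisible.
\item[(3)] $g(R)=\infty$ and $\Pic(R)$ is a divisible $p$-group.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $\Lambda=\Z/p\Z$. For every class $a$ at every stage, we perform a step $(G_{pa,1})$. This ensures that $p\Pic(R)=0$. Since $c(pa)=0$, these steps are injective on $H^*$, as are the steps of types $(B)$ and $(P_N)$.

If $n$ is finite, we begin the tower with a step $(P_{n-1})$, and for every class $a$ we also perform a step $(G_{a,n})$. Then $g(R)\leq n$. By (T3), the steps $(G_{a,n})$ are injective on $H^{2n-2}$. Hence the class $h$ from the first step satisfies $c(h)^{n-1}\neq0$ at every stage, and (T4) gives $g(R)=n$. If $n=\infty$, we instead include one step $(P_N)$ for each $N$. The resulting class $h$ satisfies $c(h)^N\neq0$ at all later stages, so $g(R)=\infty$.

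(2) Let $\Lambda=\Q$. We proceed as in (1), but we replace the steps $(G_{pa,1})$ by the following task, for every class $a$ and every integer $q\geq1$. If $X$ is the current stage, we perform a step $(P_N)$ with $N>\dim X$, followed by a step $(G_{qh-a,1})$. This makes $a$ divisible by $q$. By (T2) and (T3), the cohomology of the new stage contains
$$H^*(X)[\xi]/(\xi^{N+1},q\xi-c(a))\cong H^*(X)/(c(a)^{N+1})=H^*(X).$$
So this operation is injective on $H^*$, and the rest of the argument is unchanged.

(3) During the construction we maintain a finite list of nonzero elements of $K(X)$, where $X$ is the current stage, and we choose the steps so that these elements stay nonzero. For steps of type $(B)$ this is automatic by (T1). For every class $a$ we perform two operations.

First, we make $a$ a $p$-power torsion class. As $K(X)$ is a finitely generated $\Z_{(p)}$-module, there is $j$ such that no element of the list lies in $p^jK(X)$. Since $\ell(a)-1$ is nilpotent, the binomial theorem gives $1-\ell(a)^{p^s}\in p^jK(X)$ for large $s$. By (T3), for such an $s$ the list stays nonzero under the step $(G_{p^sa,1})$.

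Second, we make $a$ divisible by $p$, by a step $(P_N)$ followed by $(G_{ph-a,1})$. To choose $N$, let
$$W=K(X)[\eta]/(\eta^p-\ell(a)).$$
This ring contains $K(X)$ and is a finitely generated $\Z_{(p)}$-module. By (T2) and (T3), $W/(\eta-1)^{N+1}W$ embeds in the $K$-theory of the new stage. Since $(\eta-1)^p\equiv\ell(a)-1$ modulo $pW$, the element $\eta-1$ is nilpotent modulo $p^jW$ for every $j$. Also $\bigcap_jp^jW=0$. Hence any finite set of nonzero elements of $W$, and in particular our list, stays nonzero if $N$ is large enough.

Finally, for each $r\geq1$ we perform the second operation once more, with $a=0$. In this case $W$ maps onto $\Z_{(p)}[\zeta]$, with $\eta$ mapping to a primitive $p$-th root of unity $\zeta$. Thus $(1-\eta)^r\neq0$ in $W$. We choose $N$ so that this element also stays nonzero, and we add it to the list. By (T4), the corresponding module $L_h$ is not generated by $r$ elements over $R$. Therefore $g(R)=\infty$, and by construction $\Pic(R)$ is a divisible $p$-group.
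\end{proof}

We show next that the Picard group of such an example can be replaced by any countable group that maps onto it.

\begin{prop}\label{countable}
Let $S$ be a Pr\"ufer domain containing $k$, with $g(S)\geq2$, and let $\pi:A\to\Pic(S)$ be a surjection from a countable abelian group. Then there is a tower whose ring $R$ satisfies $\Pic(R)\cong A$ and $g(R)=g(S)$.
\end{prop}

\begin{proof}
Along with the tower we construct compatible morphisms $\rho_i:\Spec S\to X_i$ and compatible homomorphisms $\theta_i:\Pic(X_i)\to A$ such that $\pi\theta_i=\rho_i^*$. A morphism from an affine scheme lifts to any torsor under a vector bundle, so in each step only the map $Y\to X$ needs attention.

Consider first a blow-up with smooth center $Z$, and a morphism $\rho$ from $\Spec S$ to its target. If the ideal sheaf of $Z$ generates a nonzero ideal of $S$, then this ideal is invertible, and $\rho$ lifts by the universal property of the blow-up. Otherwise $\rho$ factors through $Z$. The pullback of the conormal bundle of $Z$ then has a rank one projective quotient by (2.2), and this defines a lift to the exceptional divisor. Thus $\rho_i$ lifts through any step of type $(B)$. We extend $\theta_i$ to the new free summand of the Picard group by lifting $\rho_{i+1}^*$ through $\pi$.

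We include three further kinds of tasks. For each $x\in A$, we choose $N\geq1$ such that the $S$-module $L_{\pi(x)}$ is generated by $N+1$ elements. We perform a step $(P_N)$, lift $\rho_i$ by means of these generators, and set $\theta_{i+1}(h)=x$. For each $a\in\ker\theta_i$, we perform a step $(G_{a,1})$. Here $\rho_i$ lifts because $\rho_i^*(a)=0$, and $\theta_i$ factors through $\Pic(X_i)/\Z a$. If $n=g(S)$ is finite, then for each class $a$ we also perform a step $(G_{a,n})$. Here $\rho_i$ lifts by the definition of $n$, and the Picard group does not change because $n\geq2$.

The first two kinds of tasks make the limit map $\Pic(R)\to A$ bijective, and the third ensures that $g(R)\leq g(S)$. The $\rho_i$ define a ring homomorphism $R\to S$ that induces $\pi$ on Picard groups. Since $\pi$ is surjective, $g(S)\leq g(R)$.
\end{proof}

\section{Pullbacks and the realization theorem}

To remove the countability hypothesis from Proposition~\ref{countable}, we use pullbacks. Let $\phi:\Delta\to F$ be a surjection from a Pr\"ufer domain onto a field, and let $S$ be a Pr\"ufer domain with quotient field $F$. It is well known that $\phi^{-1}(S)$ is again a Pr\"ufer domain; see \cite{FG}. The description of its Picard group in the next lemma is a case of the Mayer--Vietoris sequence. We give a direct proof, which also keeps track of generators.

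\begin{lem}\label{pullback}
In this situation, suppose that $\Delta$ is a B\'ezout domain and that $M=\ker\phi$ is nonzero. Then $R=\phi^{-1}(S)$ has the following properties.
\begin{itemize}
\item[(1)] $J\mapsto\phi(J)$ is an isomorphism from the kernel of $\Inv(R)\to\Inv(\Delta)$ onto $\Inv(S)$.
\item[(2)] $\Pic(R)\cong\Inv(S)/\{\phi(u)S:u\in\Delta^\times\}$.
\item[(3)] If $g(S)\geq2$, then $g(R)=g(S)$.
\end{itemize}
\end{lem}

\begin{proof}
The rings $R$ and $\Delta$ share the nonzero ideal $M$, so they have the same quotient field. If $J\in\Inv(R)$ and $J\Delta=\Delta$, then $M=JM\subseteq J\subseteq\Delta$. Hence $J$ is determined by $\phi(J)$, and the homomorphism in (1) is injective.

Let $I\in\Inv(S)$ be generated by $f_1,\ldots,f_n$, where $n\geq2$. The nonzero vector $(f_1,\ldots,f_n)$ is a column of a product of elementary matrices over $F$. Lifting these matrices to $\Delta$, we obtain $x_1,\ldots,x_n\in\Delta$ with $\phi(x_i)=f_i$ and $\sum_ix_i\Delta=\Delta$. Then $J=\sum_ix_iR$ satisfies $J\Delta=\Delta$ and $\phi(J)=I$. This proves (1), and it shows that $\mu(I)\leq\mu(J)\leq\max\{2,\mu(I)\}$.

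Since $\Delta$ is a B\'ezout domain, every class in $\Pic(R)$ is represented by some $J$ with $J\Delta=\Delta$. Such a $J$ is principal if and only if $J=uR$ with $u\in\Delta^\times$. Statements (2) and (3) follow.
\end{proof}

We also need to prescribe the group $\phi(\Delta^\times)$. The device of inverting linear prime elements in the following proof goes back to Claborn \cite{Cla}.

\begin{lem}\label{pid}
Let $F$ be a field of characteristic $0$, and let $\Gamma$ be a subgroup of $F^\times$ containing $\Q^\times$. Then there are a principal ideal domain $\Delta$ and a surjection $\phi:\Delta\to F$ with nonzero kernel such that $\phi(\Delta^\times)=\Gamma$.
\end{lem}

\begin{proof}
For each $f\in F$ and $i\geq0$, choose a power series $X_{f,i}\in f+tF[[t]]$ in such a way that $t$ and all the $X_{f,i}$ are algebraically independent over $\Q$. This can be done by transfinite recursion of length $|F|$. Indeed, at each stage fewer than $|F|^{\aleph_0}$ power series are algebraic over the field generated by $t$ and the earlier choices.

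Let $C=\Q[t,t^{-1}][X_{f,i}:f\in F,\,i\geq0]$ and $B=C\cap F[[t]]$. The constant term map $\phi:B\to F$ is surjective with kernel $tB$. The ring $C$ is factorial, and each of its prime elements can be normalized by a power of $t$ to have $t$-adic order $0$. The nonzero elements of $B$ are then the products of a nonzero rational number, a nonnegative power of $t$ and normalized primes. Thus $B$ is factorial with unit group $\Q^\times$, and its primes are, up to units, $t$ and the normalized primes of $C$.

Let $\Delta$ be obtained from $B$ by inverting all prime elements $q$ with $\phi(q)\in\Gamma$. Then $\phi$ extends to $\Delta$ with kernel $t\Delta$, and $\phi(\Delta^\times)\subseteq\Gamma$. Equality holds because $X_{f,0}$ is inverted for each $f\in\Gamma$.

A factorial domain is a principal ideal domain if any two nonassociated primes are comaximal. Let $u,v$ be nonassociated primes of $B$ that are not units in $\Delta$. If one of them is associated to $t$, they are comaximal in $\Delta$, since $t\Delta$ is maximal. Otherwise $\phi(u)\neq0$, and we can choose two of the variables, say $X$ and $Y$, that occur in neither $u$ nor $v$ and satisfy $\phi(X)=\phi(u)^{-1}$ and $\phi(Y)=0$. The element $uX+vY$ is prime in $C$, since it is linear in $X,Y$ with coprime coefficients. Its constant term is $1$. Hence it is a prime of $B$ that is inverted in $\Delta$, and $u\Delta+v\Delta=\Delta$.
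\end{proof}

\begin{prop}\label{arbitrary}
Let $S$ be a Pr\"ufer domain containing $\Q$ such that $\Inv(S)$ is free and $g(S)\geq2$. If $\pi:A\to\Pic(S)$ is a surjection of abelian groups, then there is a Pr\"ufer domain $R$ with $\Pic(R)\cong A$ and $g(R)=g(S)$.
\end{prop}

\begin{proof}
Choose a nonzero free abelian group $G$ that maps onto $\ker\pi$, and give it a total group order. Let $V$ be a valuation domain with value group $G$ whose residue field is the quotient field of $S$, and let $S'$ be the inverse image of $S$ in $V$. By Lemma~\ref{pullback}, $g(S')=g(S)$, we may identify $\Pic(S')$ with $\Pic(S)$, and the kernel of $\Inv(S')\to\Inv(V)\cong G$ is isomorphic to $\Inv(S)$. Since $\Prin(S')$ maps onto the free group $G$, we can write
$$\Inv(S')=\Inv(S)\oplus G',\quad\mbox{where}\quad G\cong G'\subseteq\Prin(S').$$

Define $\psi:\Inv(S')\to A$ as follows. On the free group $\Inv(S)$, it is a lift of the class map through $\pi$. On $G'$, it is a surjection onto $\ker\pi$. Then $\psi$ is surjective and $\pi\psi$ is the class map, so $\ker\psi\subseteq\Prin(S')$.

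Let $F'$ be the quotient field of $S'$, and let $\Gamma=\{f\in F'^\times:\psi(fS')=0\}$. Since $\Q\subseteq S'$, we have $\Q^\times\subseteq\Gamma$. Let $\phi:\Delta\to F'$ be given by Lemma~\ref{pid}, and let $R=\phi^{-1}(S')$. By Lemma~\ref{pullback}, $\Pic(R)\cong\Inv(S')/\ker\psi\cong A$ and $g(R)=g(S')=g(S)$.
\end{proof}

\begin{thm}\label{main}
Let $A$ be an abelian group, and let $n$ be a positive integer or $\infty$. There is a Pr\"ufer domain $R$ with $\Pic(R)\cong A$ and $g(R)=n$ if and only if one of the following holds.
\begin{itemize}
\item[(1)] $n=1$ and $A=0$.
\item[(2)] $n=2$ and $A\neq0$.
\item[(3)] $3\leq n<\infty$, and $r_0(A)$ is infinite or $A/pA$ is infinite for some prime $p$.
\item[(4)] $n=\infty$, and $r_0(A)$ is infinite or $A[p]$ is infinite for some prime $p$.
\end{itemize}
If one of these holds and $A$ is countable, then $R$ can be chosen completely integrally closed and with $\Inv(R)$ free.
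\end{thm}

\begin{proof}
Necessity follows from (2.1) and Theorems~\ref{small} and~\ref{bounded}. In cases (1) and (2), Claborn's theorem \cite{Cla} provides a Dedekind domain with all the required properties.

In cases (3) and (4), by Lemma~\ref{tower} and Propositions~\ref{countable} and~\ref{arbitrary}, it suffices to find a tower whose ring $S$ has $g(S)=n$ and has Picard group a homomorphic image of $A$. Note that $\Pic(S)$ is countable.

If $A/pA$ is infinite for some $p$, then $A$ maps onto every countable group annihilated by $p$, and we use Proposition~\ref{basic}(1).

If $r_0(A)$ is infinite, then $A$ has a free subgroup of infinite rank. This subgroup maps onto any given countable divisible group, and the map extends to $A$ because divisible groups are injective. We use Proposition~\ref{basic}(2).

In the remaining case, $n=\infty$ and there is a prime $p$ such that $A[p]$ is infinite and $A/pA$ is finite. Let $D$ be the direct sum of a countably infinite family of copies of $\Z(p^\infty)$. Embed a countably infinite subgroup of $A[p]$ in $D$, extend the embedding to a homomorphism $A\to D$, and let $B$ be the image. Then $B[p]$ is infinite, and $B=B_0+pB$ for a finite subgroup $B_0$. If $p^sB_0=0$, then $p^sB=p^{s+1}B$, so the $p$-group $p^sB$ is divisible and is a direct summand of $B$. It has finite index because $B/pB$ is finite, and so it has infinitely many elements of order $p$. Hence $p^sB\cong D$. It follows that $A$ maps onto $D$, and therefore onto every countable divisible $p$-group. We use Proposition~\ref{basic}(3).
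\end{proof}

\begin{cor}
Let $A$ be an abelian group. Every Pr\"ufer domain with Picard group $A$ has the Steinitz property if and only if $r_0(A)$ is finite and $A[p]$ is finite for every prime $p$.
\end{cor}

\begin{proof}
This follows from Corollary~\ref{steinitz}, Theorem~\ref{small} and Theorem~\ref{main}(4).
\end{proof}

\begin{rem}
(1) For a nonzero abelian group $A$, the set of values of $g(R)$ on the Pr\"ufer domains with Picard group $A$ is thus one of
$$\{2\},\qquad\{2,\infty\},\qquad\{2,3,4,\ldots,\infty\}.$$
The first occurs for $\Z$ and $\Q/\Z$, the second for an infinite direct sum of copies of $\Q/\Z$, and the third for an infinite direct sum of copies of $\Z$ or of $\Z/2\Z$.

(2) The pullbacks in Proposition~\ref{arbitrary} are not completely integrally closed. We do not know whether every pair $(A,n)$ in Theorem~\ref{main} with $A$ uncountable can be realized by a completely integrally closed Pr\"ufer domain. Our constructions also give no bound on the Krull dimension, and we do not know whether every pair in Theorem~\ref{main}(3) can be realized in dimension $n-1$, the least value that Heitmann's bound allows.
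\end{rem}

\end{document}
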